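\documentclass[a4paper]{article}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Ex}[Th]{Example}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
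\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{The Generalized Quadratic Conductor Formula\\ via Vector Fields and Residues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Azouri's quadratic conductor formula for a projective degeneration with several semi-quasi-homogeneous singularities in characteristic zero. The proof uses neither motivic nearby cycles nor the hypersurface formula of Levine, Pepin Lehalleur and Srinivas. The two fibres are compared by counting the zeros of a vector field, and the local term comes from the residue theorem on a single curve.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Milnor number and the Euler characteristic of a degeneration}

Consider a proper holomorphic map $f$ from a complex manifold of dimension $n+1$ to a disk, whose critical points form a finite subset $P$ of the central fibre $X_0$. Near $p\in P$, a neighbouring fibre $X_t$ has the homotopy type of a bouquet of $n$-spheres. The number $\mu_{f,p}$ of spheres is the dimension of the Jacobian ring of $f$ at $p$ \cite[Theorems 6.5, 7.2]{Mil}. Each bouquet collapses to a point in $X_0$, so
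\begin{equation}\label{Milnor}
\chi^{top}(X_t)-\chi^{top}(X_0)=(-1)^n\sum_{p\in P}\mu_{f,p}.
\end{equation}
Deligne proved the algebraic counterpart \cite[Expos\'e XVI, \S2]{SGA7}. In particular, \eqref{Milnor} holds for a regular, flat, projective scheme over $k[[t]]$ with finitely many critical points, where $k$ is algebraically closed of characteristic zero and one takes the $\ell$-adic Euler characteristics of the geometric fibres.

\subsection{Quadratic refinements}

Over any field $k$ of characteristic zero, the terms of \eqref{Milnor} lift to the Grothendieck--Witt ring $\GW(k)$. The Euler characteristic lifts to the compactly supported motivic Euler characteristic $\chi_c$. The Milnor number lifts to the class $\mu^q_{f,p}$ of the Scheja--Storch form on the Jacobian ring. The two fibres are compared through the ring homomorphism
\[
\Sp_t:\GW(k((t)))\to\GW(k),\qquad \<ct^j+\text{higher terms}\>\mapsto\<c\>.
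\]

Levine, Pepin Lehalleur and Srinivas \cite{LPLS} found that the lifted formula needs correction terms, and determined them for a hypersurface degenerating to a cone. Azouri \cite{Az} extended their formula to arbitrary projective families with suitable semi-quasi-homogeneous singularities.

Azouri's proof, which is also the one presented in the survey \cite{Az25}, has four parts. Ayoub's theory of motivic nearby cycles \cite{Ay} localizes the problem and evaluates it on a semi-stable model. That model is built by a ramified cover, a blow-up, a base change, a normalisation and a finite quotient. A homotopy of local Euler classes removes the higher order terms. Finally, the value of the local term is imported from \cite{LPLS}, where it rests on a comparison of Hodge cohomology and its cup product with the Jacobian ring.

We prove the formula directly. Apart from standard algebraic geometry and the numerical formula \eqref{Milnor}, we use only the formal properties of $\chi_c$ and the Gauss--Bonnet and Poincar\'e--Hopf theorems for smooth projective varieties \cite{LR,BW}. The earlier proof also depends on these two papers.

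\subsection{Outline and main results}

All fields have characteristic zero. We treat the following singularities.

\begin{Def}\label{admissible}
Let $F\in\kappa[s_0,\dots,s_n]$ be weighted homogeneous of degree $e$ for positive integral weights $a_0,\dots,a_n$. We call $F$ \emph{admissible} if
\begin{enumerate}
\item[(1)] the common zero locus of its partial derivatives is exactly the origin;
\item[(2)] at each non-zero geometric point of $\{F=0\}$, the weights of the non-zero coordinates have greatest common divisor $1$.
\end{enumerate}
A closed point $p$ in the special fibre of $f:X\to\Spec k[[t]]$ is an \emph{admissible singularity with principal part $F$} if $F\in k(p)[s_0,\dots,s_n]$ is admissible and there is a $k$-isomorphism $\widehat{\OO}_{X,p}\simeq k(p)[[s_0,\dots,s_n]]$ under which
\[
t=F(s_0,\dots,s_n)+\text{terms of weighted degree greater than }e.
\]
\end{Def}

We write $X_\eta$ and $X_\sigma$ for the generic and special fibres, and $V(F)$ for $\Proj\kappa[s]/(F)$.

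In Section 2 we recall how vector fields compute $\chi_c$. In view of \eqref{Milnor}, it is enough to work in the Witt ring $\W(k)$. In Section 3 we show that when a smooth variety degenerates to two smooth transverse components, its Euler characteristic in $\W(k)$ specializes to the sum of theirs. After base change, one weighted blow-up at each singular point brings us to that situation.

Section 4 contains the main computation.

\begin{Th}[Theorem \ref{hypersurface}]
Let $G$ be an admissible polynomial over $k$ in an even number $N$ of variables, of degree $e$ and with weights $a_1,\dots,a_N$. Then
\[
\chi_c(V(G))=\<e\,a_1\cdots a_N\>-\<e\>\,\mu^q_G\quad\text{in }\W(k).
\]
\end{Th}

To prove it, we take the Euler vector field $E$ and a general vector field $\xi$ with $\xi(G)=0$. The solutions $(x,u)$ of $G(x)=0$, $\xi(x)=uE(x)$ form a curve with a natural differential. The three terms of the formula are the residues of this differential at $x=\infty$, at $(0,\infty)$ and at $(0,0)$. This also explains the correction terms: $a_1\cdots a_N$ is the Jacobian determinant of $E$, and $e$ comes from $E(G)=eG$.

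In Section 5 we compare quadratic Milnor numbers by means of the weight filtration. Section 6 assembles the result.

\begin{Th}[Generalized quadratic conductor formula]\label{main}
Let $f:X\to\Spec k[[t]]$ be flat and projective of pure relative dimension $n$, and smooth outside a finite set $P\subset X_\sigma$ of admissible singularities. Let the principal part $F_p$ at $p\in P$ have degree $e_p$ and weights $a_j^{(p)}$. Then, in $\GW(k)$,
\[
\Sp_t\chi_c(X_\eta)-\chi_c(X_\sigma)=\sum_{p\in P}\Tr_{k(p)/k}\Big(\big\<e_p\prod_j a_j^{(p)}\big\>-\<1\>+(-\<e_p\>)^n\,\mu^q_{f,p}\Big).
\]
\end{Th}

\begin{Rem}
Theorem \ref{main} contains \cite[Theorem 1.4 and Corollary 7.3]{Az}. The base there is a discrete valuation ring of residue characteristic zero, and passing to its completion $k[[t]]$ changes neither side of the formula.

The hypotheses of \cite{Az} require that $F(\sigma_0^{a_0},\dots,\sigma_n^{a_n})$ define a smooth hypersurface in $\PP^n$. This gives condition (1): a non-zero critical point of $F$ would lift to a singular point of that hypersurface, and the origin is critical because $p$ is singular. They also require that the weights be pairwise coprime and that $F$ be non-zero at the $i$-th coordinate point whenever $a_i>1$. This gives condition (2). Finally, the remainder terms allowed in \cite{Az} all have weighted degree greater than $e$.
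\end{Rem}

Several ingredients have earlier sources. The semi-stable model of Section 3 is essentially that of \cite[Theorem 5.7]{Az}, with a shorter construction. Proposition \ref{doublepoint} is a form of the double point relation of \cite{LP}, and \cite[\S3]{Az} proves its analogue for nearby cycles. The formula of Theorem \ref{hypersurface} is in substance due to \cite{LPLS}; our contribution is its proof. The residue theorem for Witt groups is due to Geyer, Harder, Knebusch and Scharlau \cite{GHKS}. We use it with forms on singular curves like those of Montaldi and van Straten \cite{MvS}, and prove it by the isotropic subspace argument familiar from Mumford \cite{Mum}. The choice of vector fields in Section 4 was suggested by the real index formulas of G\'omez-Mont and Marde\v{s}i\'c \cite{GM}.

\section{The quadratic Euler characteristic and vector fields}

\begin{Not}
The Witt ring $\W(k)$ is the quotient of $\GW(k)$ by the multiples of $\<1\>+\<-1\>$, so $\<-c\>=-\<c\>$ in $\W(k)$. An element of $\GW(k)$ is determined by its rank and its Witt class. If $M$ is a totally isotropic subspace of a non-degenerate form, then the form has the same Witt class as $M^\perp/M$. For a finite extension $\kappa/k$, the transfer $\Tr_{\kappa/k}$ composes a form with the field trace.
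\end{Not}

We use the following formal properties of $\chi_c$; see \cite{AMBOWZ} and \cite[Proposition 5.2]{Hoy}. It is additive for a closed subscheme and its open complement, and it commutes with field extension. Its rank is the $\ell$-adic Euler characteristic. For a scheme $Y$ of finite type over a finite extension $\kappa$ of $k$, one has $\chi_c(Y/k)=\Tr_{\kappa/k}\chi_c(Y/\kappa)$. When $Y$ is smooth and projective we write $\chi(Y)$ for $\chi_c(Y)$.

\begin{Th}[Levine--Raksit {\cite[Theorem 1.3]{LR}}]\label{GB}
Let $Y$ be a smooth projective $k$-scheme of pure dimension. If $\dim Y$ is odd, then $\chi(Y)=0$ in $\W(k)$. If $\dim Y=2m$, then the Witt class of $\chi(Y)$ is that of the form on $H^m(Y,\Omega_Y^m)$ given by cup product and trace.
\end{Th}

Suppose that $\dim Y=2m$, and let $\xi$ be a section of $T_Y\otimes L$ for a line bundle $L$. Near a zero $q$, choose \'etale coordinates and a trivialization of $L$, and write $\xi=\sum\xi_i\partial_{z_i}$. The zero is \emph{simple} if $\delta_q=\det(\partial\xi_i/\partial z_j)(q)$ is non-zero. In that case put
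\[
\ind_q\xi=\Tr_{k(q)/k}\<\delta_q\>.
\]
A change of coordinates leaves $\delta_q$ unchanged, and a change of trivialization multiplies it by a $2m$-th power. The index is therefore well defined. In dimension zero every point is a simple zero with $\delta_q=1$.

\begin{Prop}[Poincar\'e--Hopf]\label{PH}
If $Y$ is smooth and projective of dimension $2m$ and $\xi\in H^0(Y,T_Y\otimes L)$ has only simple zeros, then $\chi(Y)=\sum_q\ind_q\xi$ in $\W(k)$.
\end{Prop}

\begin{proof}
The isomorphism $\det(T_Y\otimes L)\otimes\omega_Y\simeq(L^{m})^{\otimes2}$ is a relative orientation. By \cite[Theorem 1.1]{BW}, the sum of the indices equals the sum, with signs $(-1)^{i+j}$, of the Serre duality forms on the groups $H^i(Y,\Omega^j_Y\otimes L^{m-j})$. The groups with indices $(i,j)$ and $(2m-i,2m-j)$ together form a hyperbolic space unless $i=j=m$. What remains is the form of Theorem \ref{GB}.
\end{proof}

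Such sections are supplied by Bertini's theorem in the following form. If finitely many sections generate a vector bundle on a smooth $k$-scheme of finite type, then a general $k$-linear combination of them is transverse to the zero section.

\begin{Def}\label{SS}
Let $g_1,\dots,g_N$ be a system of parameters in $\kappa[[x_1,\dots,x_N]]$, and write $g_i=\sum_jc_{ij}x_j$. The \emph{Scheja--Storch element} is the class of $\det(c_{ij})$ in $\kappa[[x]]/(g_1,\dots,g_N)$. It is independent of the $c_{ij}$ and spans the socle. If $\ell$ is a linear functional taking the value $1$ on it, then the form $(b,b')\mapsto\ell(bb')$ is non-degenerate, and its class does not depend on $\ell$ \cite{SS,KW}. By the transformation law, the Grothendieck residue is one such functional.

When the $g_i$ are the partial derivatives of a power series $g$, the quotient ring is the \emph{Jacobian ring} $J(g)$, and the class of the form is the \emph{quadratic Milnor number} $\mu^q_g\in\GW(\kappa)$. Taking for $g$ the expansion of $t$ at $p$ gives $\mu^q_{f,p}$, as in \cite[\S6.3]{Az}.
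\end{Def}

\section{Specialization and semi-stable reduction}

\subsection{Degenerations to two components}

\begin{Def}
A \emph{double point degeneration} of dimension $n$ is a projective $k[[\tau]]$-scheme $Y$ with the following properties. The special fibre is a union $D_1\cup D_2$ of two smooth, possibly disconnected, closed subschemes of pure dimension $n$. Outside $D_{12}=D_1\cap D_2$, the scheme $Y$ is smooth of relative dimension $n$. Each point of $D_{12}$ has a neighbourhood which is \'etale over
\begin{equation}\label{model}
\Spec k[[\tau]][x,y,z_1,\dots,z_{n-1}]/(xy-\tau^b)
\end{equation}
for some $b\ge1$, and in which $D_1=\{\tau=x=0\}$ and $D_2=\{\tau=y=0\}$.
\end{Def}

\begin{Prop}\label{doublepoint}
For a double point degeneration, $\Sp_\tau\chi(Y_\eta)=\chi(D_1)+\chi(D_2)$ in $\W(k)$.
\end{Prop}

\begin{proof}
If $n$ is odd, all three terms vanish. Assume that $n$ is even, and let $\TT$ be the sheaf of $k[[\tau]]$-derivations of $\OO_Y$. On \eqref{model} a derivation $\xi$ satisfies $y\,\xi(x)+x\,\xi(y)=0$. Since $x,y$ is a regular sequence, $\xi$ has a unique expression
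\begin{equation}\label{logfield}
\xi=\lambda\,(x\partial_x-y\partial_y)+\sum_i\xi_i\,\partial_{z_i}.
\end{equation}
Thus $\TT$ is locally free of rank $n$, its sections induce vector fields on $D_1$, $D_2$ and $D_{12}$, and $\TT\to T_{D_{12}}$ is surjective.

Choose a line bundle $L$ such that $\TT\otimes L$ is globally generated. By Bertini's theorem there is a section $\xi$ of $\TT\otimes L$ such that
\begin{enumerate}
\item[(a)] $\xi$ has only simple zeros on $Y_\sigma\setminus D_{12}$;
\item[(b)] $\xi$ has no zero on $D_{12}$ as a section of the rank $n$ bundle $\TT\otimes L$;
\item[(c)] the induced section of $T_{D_{12}}\otimes L$ has only simple zeros.
\end{enumerate}
Let $S\in\W(k)$ be the sum of the indices of the zeros in (a).

The zero scheme of $\xi$ is proper over $k[[\tau]]$. By (a) and (b) it is \'etale along its special fibre. It is therefore the disjoint union of the schemes $\Spec k(q)[[\tau]]$, one for each zero $q$ in (a). On each of them the Jacobian determinant is a unit, hence a square times its constant term. Proposition \ref{PH} on $Y_\eta$ now gives $\Sp_\tau\chi(Y_\eta)=S$.

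The fields induced on $D_1$ and $D_2$ have the zeros in (a) between them, and in addition both vanish at each zero $q$ in (c). At such a point, $\delta=\det(\partial\xi_i/\partial z_j)(q)$ is non-zero by (c), and $\lambda(q)$ is non-zero by (b). By \eqref{logfield}, the Jacobian determinant at $q$ is $-\lambda(q)\delta$ on $D_1$ and $\lambda(q)\delta$ on $D_2$. The two indices cancel in $\W(k)$, so Proposition \ref{PH} gives $\chi(D_1)+\chi(D_2)=S$.
\end{proof}

\subsection{The weighted blow-up}\label{blowupsection}

Let $F$ be admissible and let $q\in V(F)$. By condition (2), there is a Laurent monomial $r$ of weighted degree $1$ in the coordinates that do not vanish at $q$. Over a neighbourhood of $q$, the function $r$ identifies the punctured cone $\{F=0\}\setminus\{0\}$ with $V(F)\times\Gm$. So $V(F)$ is smooth by condition (1), and $\OO_{V(F)}(1)$ is a line bundle with local generator $r$. Note also that $e\geq 2$, and that $F-T^e$ is admissible when the new variable $T$ has weight $1$.

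\begin{Prop}\label{reduction}
In the situation of Theorem \ref{main}, put $l=\prod_pe_p$ and $t=\tau^l$. There is a double point degeneration $Y$ with generic fibre $X_\eta\otimes k((\tau))$ and with
\[
D_1=\coprod_{p\in P}V(F_p-T^{e_p}),\qquad D_{12}=\coprod_{p\in P}V(F_p),\qquad D_2\setminus D_{12}=X_\sigma\setminus P.
\]
\end{Prop}

\begin{proof}
First fix one point $p$, with principal part $F$ of degree $e$. Let $X'$ be the base change of $X$ by $t=\tau^e$. Altering each $s_i$ by terms of high order, we may assume $s_i\in\OO_{X,p}$. Give $\tau$ weight $1$. Let $I_j\subset\OO_{X'}$ be the ideal which is trivial away from $p$ and is generated at $p$ by the monomials in $s_0,\dots,s_n,\tau$ of weight at least $j$. The algebra $\bigoplus_{j\ge0}I_j$ is finitely generated, so
\[
Y_p=\Proj\bigoplus_{j\ge0}I_j
\]
is projective over $X'$, and it agrees with $X'$ away from $p$.

The completed local ring of $X'$ at $p$ is the quotient of $k(p)[[s,\tau]]$ by one equation, whose initial form is $F-\tau^e$. Hence $\bigoplus I_j/I_{j+1}=k(p)[s,T]/(F-T^e)$, where $T$ is the class of $\tau$. The reduced preimage of $p$ in $Y_p$ is thus $H=V(F-T^e)$.

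Let $q\in H$ be a closed point. By condition (2) we can choose monomials $M_0,M_1$ of consecutive weights $j,j+1$ whose initial forms do not vanish at $q$. On the chart of $Y_p$ defined by $M_0M_1\in I_{2j+1}$, the functions are the fractions $g/(M_0M_1)^i$ with $g\in I_{i(2j+1)}$. The ideal of $H$ consists of those with $g\in I_{i(2j+1)+1}$. It contains the non-zero-divisor $x=M_1/M_0$, and it is generated by $x$, because
\[
\frac{g}{(M_0M_1)^i}=x\cdot\frac{gM_0^2}{(M_0M_1)^{i+1}}.
\]
In particular $\tau=xy$ for a regular function $y$. The restriction of $y$ to $H$ is $TM_0/M_1$, a local equation for $V(F)\subset H$.

If $q\notin V(F)$, then $y$ is a unit and $\tau$ is a local equation for the smooth Cartier divisor $H$. So $Y_p$ is smooth over $k[[\tau]]$ at $q$. If $q\in V(F)$, then $x,y$ is a regular sequence cutting out the smooth scheme $V(F)$. It extends to a regular system of parameters $x,y,z_1,\dots,z_{n-1}$, which defines an \'etale map to \eqref{model} with $b=1$.

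Now base change every $Y_p$ to $k[[t^{1/l}]]$, and let $Y$ be their fibre product over $X\otimes k[[t^{1/l}]]$. Each factor changes $X$ only at its own point. So above $p$ we have the description just given, with $b=l/e_p$. Take for $D_1$ the union of the exceptional divisors, and for $D_2$ the closure of $X_\sigma\setminus P$.
\end{proof}

\section{The case of a quasi-homogeneous hypersurface}

\subsection{Residues on a curve}

Let $\Gamma$ be a reduced affine curve over $k$ which is a local complete intersection. We recall some standard duality theory; see \cite[III.9]{Har} and \cite[\S5.2 and Appendix A]{Con}. The dualizing sheaf $\omega$ of $\Gamma$ is an invertible sheaf of rational differentials. For a closed point $q$, let $\Res_q$ be the sum of the residues on the branches through $q$, traced down to $k$. Under the pairing $(g,\alpha)\mapsto\Res_q(g\alpha)$, each of the stalks $\OO_q$ and $\omega_q$ is the annihilator of the other.

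Suppose that $\Gamma$ is cut out by $v_1,\dots,v_N$ in an open subset of $\Aa^N\times\Aa^1$, with coordinates $(x,u)$. By adjunction, $\omega$ is generated by the differential $\theta_0$ satisfying
\begin{equation}\label{adjunction}
\theta_0\wedge dv_1\wedge\dots\wedge dv_N=du\wedge dx_1\wedge\dots\wedge dx_N\quad\text{along }\Gamma.
\end{equation}
If the origin $o$ is an isolated zero of $u$ on $\Gamma$, then $g\mapsto\Res_o(g\theta_0/u)$ is the Grothendieck residue for the parameters $(u,v_1,\dots,v_N)$ in the coordinates $(u,x_1,\dots,x_N)$.

\begin{Def}
Let $\theta\in H^0(\Gamma,\omega)$ have finitely many zeros. At a zero $q$, let $\partial_q\theta\in\W(k)$ be the class of the non-degenerate form
\[
(\alpha,\alpha')\mapsto\Res_q(\alpha\alpha'/\theta)\quad\text{on }\omega_q/\OO_q\theta.
\]
At a place $q$ of $\Gamma$ at infinity, write $\theta=c\,w^j\,dw$ with $w$ a uniformizer and $c$ a unit. Put $\partial_q\theta=\Tr_{k(q)/k}\<c(q)\>$ if $j$ is odd, and $\partial_q\theta=0$ if $j$ is even.
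\end{Def}

\begin{Lemma}\label{residue}
We have $\sum_q\partial_q\theta=0$ in $\W(k)$, where $q$ runs over the zeros of $\theta$ and the places at infinity.
\end{Lemma}

\begin{proof}
Complete $\Gamma$ to a projective curve by adding the places at infinity as smooth points. Choose a divisor $A$ supported on them such that $\theta$, as a section of $\omega(2A)$, has order $0$ or $1$ at each. Define a sheaf $Q$ of finite length by
\[
0\to\OO(-A)\xrightarrow{\ \theta\ }\omega(A)\to Q\to0.
\]
On $H^0(Q)=\bigoplus_qQ_q$ consider the form $\sum_q\Res_q(\alpha\alpha'/\theta)$. At a place at infinity, $Q_q$ is zero if $j$ is even. If $j$ is odd, $Q_q$ is spanned over $k(q)$ by $w^{(j-1)/2}dw$ and carries the form $\Tr_{k(q)/k}\<1/c(q)\>$. So the form on $H^0(Q)$ is non-degenerate, with class $\sum_q\partial_q\theta$.

The image of $H^0(\omega(A))$ in $H^0(Q)$ is totally isotropic, because the residues of a rational differential add up to zero. By Serre duality this image has dimension $h^0(\omega(A))-h^1(\omega(A))$, and $H^0(Q)$ has twice that dimension. Hence the form is hyperbolic.
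\end{proof}

\subsection{The Euler characteristic of the hypersurface}

\begin{Th}\label{hypersurface}
Let $N$ be even and let $G\in k[x_1,\dots,x_N]$ be admissible, of degree $e$ and with weights $a_1,\dots,a_N$. Then
\[
\chi(V(G))=\<e\,a_1\cdots a_N\>-\<e\>\,\mu^q_G\quad\text{in }\W(k).
\]
\end{Th}

\begin{proof}
Put $V=V(G)$ and $C=\{G=0\}\setminus\{0\}$, with projection $\pi:C\to V$. Let $E=\sum a_ix_i\partial_{x_i}$ and $G_j=\partial G/\partial x_j$.

Near a point of $V$, choose $r$ of degree $1$ as in Section \ref{blowupsection}. Choose also functions $z_1,\dots,z_{N-2}$ of degree $0$ which induce \'etale coordinates on $V$. Then $(z,r,G)$ are \'etale coordinates on $\Aa^N$ along the corresponding part of $C$. We call them \emph{adapted coordinates}. In them $E=r\partial_r+eG\partial_G$.

\medskip\noindent\textbf{Step 1: the vector field.}
Fix a large integer $d$. Let $\beta=(\beta_{ij})$ be a skew-symmetric matrix of polynomials, with $\beta_{ij}$ of weighted degree at most $d-e+a_i+a_j$, and put
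\[
\xi=\sum_{i,j}\beta_{ij}\,G_j\,\partial_{x_i}.
\]
Then $\xi(G)=0$, so $\xi$ induces a section of $T_C/\OO_CE=\pi^*T_V$. Let $Z\subset C$ be the zero scheme of this section; locally it is given by the equations $\xi(z_i)=0$. The field $\xi$ raises weighted degrees by at most $d$, and its top part descends to a section $\bar\xi=r^d\sum\bar\xi_i\partial_{z_i}$ of $T_V\otimes\OO_V(d)$. Thus on $C$
\begin{equation}\label{top}
\xi(z_i)=r^d\big(\bar\xi_i+O(1/r)\big).
\end{equation}

The fields $G_j\partial_{x_i}-G_i\partial_{x_j}$ span $T_C$ by condition (1). By condition (2), the monomials of any given large degree have no common zero on $C$. So as $\beta$ varies, the sections $\xi$ and $\bar\xi$ generate their bundles. By Bertini's theorem we may choose $\beta$ so that $Z$ is smooth of pure dimension one and $\bar\xi$ has only simple zeros. Since $N$ is even, we may also require $\det\beta(0)\ne0$. This determinant is then a non-zero square, namely the square of the Pfaffian.

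\medskip\noindent\textbf{Step 2: the curve.}
Consider the reduced scheme
\[
\Gamma=\{(x,u)\in\Aa^N\times\Aa^1\;:\;G(x)=0,\ \xi(x)=uE(x)\}.
\]
It contains the line $\Lambda=\{0\}\times\Aa^1$, and $\Gamma\setminus\Lambda$ projects isomorphically onto $Z$. Write $v=\xi-uE=\sum v_i\partial_{x_i}$. We claim that $\Gamma$ is the zero scheme of $v$ on the neighbourhood $U=\{\det\beta\ne0\}$ of $\Lambda$.

At a zero of $v$ in $U\setminus\Lambda$ we have $\xi(x)\neq0$, so $u\ne0$. Then $v(G)=-euG$ forces $G(x)=0$. In adapted coordinates, with $\lambda=\xi(r)/r$,
\begin{equation}\label{v}
v=\sum_i\xi(z_i)\,\partial_{z_i}+(\lambda-u)\,r\,\partial_r-euG\,\partial_G,
\end{equation}
and this proves the claim away from $\Lambda$. On $\Lambda$, the determinant $\Delta(u)=\det(\partial v_i/\partial x_j)$ is a polynomial with leading term $a_1\cdots a_N\,u^N$. So the zero scheme of $v$ in $U$ is a complete intersection curve which is generically reduced, and hence reduced. The claim follows. In particular $\Gamma$ is a local complete intersection.

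\medskip\noindent\textbf{Step 3: the differential.}
Write $dz=dz_1\wedge\dots\wedge dz_{N-2}$ and $\Xi=d\xi(z_1)\wedge\dots\wedge d\xi(z_{N-2})$. Define a nowhere vanishing differential $\theta$ on $Z$ by
\begin{equation}\label{theta}
\theta\wedge\Xi=\frac{dr}{r}\wedge dz\quad\text{in }\Omega_C^{N-1}|_Z.
\end{equation}
Multiplying $r$ by a unit on $V$ changes neither side, and changing $z$ multiplies $\Xi$ and $dz$ by the same Jacobian. So $\theta$ is globally defined on $Z$.

On $\Gamma\cap U$ we also have the generator $\theta_0$ of $\omega$ given by \eqref{adjunction}. Along $\Gamma$, a change of the coordinates $x$ multiplies both sides of \eqref{adjunction} by the same Jacobian. Hence on $(\Gamma\cap U)\setminus\Lambda$ we may compute in adapted coordinates. By \eqref{v}, the form $dv_1\wedge\dots\wedge dv_N$ becomes $eur\;\Xi\wedge(du-d\lambda)\wedge dG$. Represent $\theta$ as a combination of $dr$ and the $dz_i$. Then $\theta\wedge\Xi\wedge d\lambda\wedge dG$ vanishes, being an $(N+1)$-form in $N$ variables. Since $N$ is even, \eqref{theta} gives
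\[
\theta\wedge eur\;\Xi\wedge(du-d\lambda)\wedge dG=-eu\;du\wedge dz\wedge dr\wedge dG.
\]
In other words,
\begin{equation}\label{key}
\theta=-eu\,\theta_0.
\end{equation}
Thus $\theta$ extends to a section of $\omega$ on all of $\Gamma$, and its only zero is $o=(0,0)$.

\medskip\noindent\textbf{Step 4: the residues.}
There are three kinds of contribution to Lemma \ref{residue}.

\smallskip\noindent\emph{The point $o$.}
Since $\beta(0)$ is invertible, $\OO_{\Gamma,o}/(u)=J(G)$. By \eqref{key}, $\partial_o\theta$ is the class of the form
\[
(g,g')\mapsto-\frac1e\,\Res_o(gg'\theta_0/u)\quad\text{on }J(G).
\]
If $G_i=\sum_jc_{ij}x_j$, then $v_i=\sum_j(\beta c)_{ij}x_j-a_ix_i\,u$. So the Scheja--Storch element of $(u,v_1,\dots,v_N)$ is $\det\beta\cdot\det c$. This equals $\det\beta(0)\cdot\det c$, because $\det c$ lies in the socle. The functional $g\mapsto\Res_o(g\theta_0/u)$ takes the value $1$ on this element, and $\det\beta(0)$ is a square. Therefore $\partial_o\theta=-\<e\>\mu^q_G$.

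\smallskip\noindent\emph{The place at infinity of $\Lambda$.}
On $\Lambda$ we have $\theta_0=du/\Delta(u)$. With $w=1/u$, equation \eqref{key} becomes
\[
\theta=\Big(\frac{e}{a_1\cdots a_N}+O(w)\Big)\,w^{N-3}\,dw.
\]
The exponent is odd, so this place contributes $\<e\,a_1\cdots a_N\>$.

\smallskip\noindent\emph{The other places at infinity.}
Such a place belongs to a component of $Z$. It has a centre on the projective scheme $V$, and we take adapted coordinates there. The function $r$ is not a unit at the place, since otherwise the place would be centred on $Z$. Suppose that $r$ vanishes there. Then all the $x_i$ vanish. Apply the equation $\xi(x_i)=ua_ix_i$ to an $x_i$ of least order. As $\xi$ vanishes at the origin, $u$ is regular, so the place is centred on $\Lambda$ and is not at infinity. We conclude that $w=1/r$ vanishes at the place.

By \eqref{top}, the equations of $Z$ have the form $\bar\xi_i+O(w)=0$. The zeros of $\bar\xi$ are simple. By the implicit function theorem, there is exactly one such place for each zero $q$ of $\bar\xi$, and there are no others. It has residue field $k(q)$ and uniformizer $w$. Equations \eqref{top} and \eqref{theta} give
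\[
\theta=\det\Big(\frac{\partial\,\xi(z_i)}{\partial z_j}\Big)^{-1}\frac{dr}{r}=\Big(-\frac{1}{\delta_q}+O(w)\Big)\,w^{d(N-2)-1}\,dw,
\]
where $\delta_q$ is the Jacobian determinant of $\bar\xi$ at $q$. The exponent is odd, so the contribution is $-\ind_q\bar\xi$. By Proposition \ref{PH} these contributions add up to $-\chi(V)$.

\smallskip
Lemma \ref{residue} now reads $-\<e\>\mu^q_G+\<e\,a_1\cdots a_N\>-\chi(V)=0$.
\end{proof}

\section{Comparison of quadratic Milnor numbers}

Let $F\in\kappa[s_0,\dots,s_n]$ be admissible, of degree $e$ and with weights $a_i$. Its Scheja--Storch element is homogeneous of degree $\nu=\sum_i(e-2a_i)$. So the graded ring $J(F)$ vanishes above degree $\nu$, and multiplication pairs $J(F)_j$ perfectly with $J(F)_{\nu-j}$.

\begin{Lemma}\label{principal}
If $g$ is the sum of $F$ and terms of higher weighted degree, then $\mu^q_g=\mu^q_F$. Its Witt class is that of the form on $J(F)_{\nu/2}$, and in particular is zero when $\nu$ is odd.
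\end{Lemma}

\begin{proof}
Filter $J=J(g)$ by weighted order. The initial forms $\partial F/\partial s_i$ of the $\partial g/\partial s_i$ form a regular sequence, so the associated graded ring of $J$ is $J(F)$. In particular $\mu^q_g$ and $\mu^q_F$ have the same rank.

Write $\partial g/\partial s_i=\sum_jc_{ij}s_j$ with $c_{ij}$ of order at least $e-a_i-a_j$. Then $\det(c_{ij})$ has order at least $\nu$, and its part of degree $\nu$ is the Scheja--Storch element of $F$. Since $J^{>\nu}=0$, the subspace $J^{>\nu/2}$ is orthogonal to $J^{\ge\nu/2}$. These two subspaces have complementary dimensions, so $J^{\ge\nu/2}=(J^{>\nu/2})^\perp$. The Witt class of $\mu^q_g$ is therefore that of the form on $J^{\ge\nu/2}/J^{>\nu/2}=J(F)_{\nu/2}$, which depends only on $F$.
\end{proof}

\begin{Cor}\label{localterm}
In $\W(\kappa)$ we have
\[
\chi(V(F-T^e))+\chi(V(F))=\<e\,a_0\cdots a_n\>+(-\<e\>)^n\mu^q_F.
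\]
\end{Cor}

\begin{proof}
If $n$ is odd, then $V(F-T^e)$ has odd dimension, and the assertion is Theorem \ref{hypersurface} for $G=F$.

If $n$ is even, then $\chi(V(F))=0$, and we apply Theorem \ref{hypersurface} to $G=F-T^e$. We have $J(G)=J(F)\otimes J(-T^e)$, and the Scheja--Storch elements multiply. So it remains to check that
\[
-\<e\>\,\mu^q_{-T^e}\,\mu^q_F=\mu^q_F\quad\text{in }\W(\kappa).
\]
If $e$ is odd, then $\nu$ is odd and both sides vanish by Lemma \ref{principal}. If $e$ is even, the same lemma gives $\mu^q_{-T^e}=\<-e\>$ in $\W(\kappa)$, since the Scheja--Storch element of $-T^e$ is $-eT^{e-2}$.
\end{proof}

\section{The conductor formula}

\begin{proof}[Proof of Theorem \ref{main}]
The two sides have the same rank, by \eqref{Milnor} over an algebraic closure of $k$. It remains to compare them in $\W(k)$.

Let $Y$ be the degeneration of Proposition \ref{reduction}. The substitution $t=\tau^l$ preserves leading coefficients, so $\Sp_t\chi(X_\eta)=\Sp_\tau\chi(Y_\eta)$. Proposition \ref{doublepoint} and the additivity of $\chi_c$ give
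\[
\Sp_t\chi(X_\eta)=\chi(D_1)+\chi(D_2),\qquad\chi_c(X_\sigma)=\chi(D_2)-\chi(D_{12})+\chi(P).
\]
Subtracting, we obtain
\[
\Sp_t\chi(X_\eta)-\chi_c(X_\sigma)=\sum_{p\in P}\Tr_{k(p)/k}\Big(\chi(V(F_p-T^{e_p}))+\chi(V(F_p))-\<1\>\Big).
\]
Corollary \ref{localterm} evaluates each summand, and $\mu^q_{F_p}=\mu^q_{f,p}$ by Lemma \ref{principal}.
\end{proof}

In characteristic zero, the local formulas for Ayoub's nearby cycles $\Psi_f$ in \cite[Theorem 1.2 and Corollary 7.2]{Az} follow from Theorem \ref{main}. The first of these is also stated in \cite{Az} in positive characteristic, under a dualizability hypothesis; we do not treat that case.

\begin{Cor}
Let $\OO$ be the local ring of a closed point on a smooth curve over a field of characteristic zero, with uniformizer $t$. Let $f:X\to\Spec\OO$ be flat and quasi-projective, with $X$ regular, and let $p$ be an admissible singularity with principal part $F$. Then, in $\GW(k(p))$,
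\[
\chi_c(\Psi_f\mathbf{1}|_p)=\<e\,a_0\cdots a_n\>+(-\<e\>)^n\mu^q_{f,p}=\chi(V(F-T^e))-\<-1\>\chi(V(F)).
\]
\end{Cor}

\begin{proof}
We use two general properties of $\Psi_f$. It commutes with smooth pullback \cite[\S\S3.1, 3.2]{Ay}, so the left side depends only on the function $t$ on the henselization of $X$ at $p$. If $f$ is projective and its only critical point $p$ is rational, then the left side equals $\Sp_t\chi(X_\eta)-\chi_c(X_\sigma)+\<1\>$ \cite[\S8]{LPLS}.

We reduce to the latter case as in \cite[Expos\'e XVI]{SGA7}. Identify the henselization with that of $\Aa^{n+1}_{k(p)}$ at the origin. Let $g$ be the Taylor polynomial of $t$ of a large degree $j$, plus a general form of degree $j+1$. By finite determinacy (Tougeron's lemma, see \cite[\S5]{Art}), an automorphism of the henselization carries $g$ to $t$. By Bertini's theorem, the closure of $\{g=0\}$ in $\PP^{n+1}$ is smooth away from the origin. Theorem \ref{main}, applied to the projective closure of $\{g=t\}$, gives the first equality.

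The second equality holds in $\W(k(p))$ by Corollary \ref{localterm} and Lemma \ref{principal}. On ranks it says that $\{F=1\}$ has Euler characteristic $1+(-1)^n\dim J(F)$, which is \cite[Theorem 7.2 and Lemma 9.4]{Mil}.
\end{proof}

\section{The case of curves}

For $n=1$ the scheme $V(F)$ is finite. Theorem \ref{hypersurface} then expresses its trace form through the quadratic Milnor number:
\begin{equation}\label{curves}
\sum_{q\in V(F)}\Tr_{k(q)/k}\<1\>=\<e\,a_0a_1\>-\<e\>\mu^q_F\quad\text{in }\W(k).
\end{equation}

\begin{Ex}
For $F=s_0s_1(s_0+s_1)$ the Scheja--Storch element is $3s_0s_1$, and $s_0^2=s_1^2=-2s_0s_1$ in $J(F)$. The form on $J(F)_1$ is thus $\<3\>(\<-2\>+\<-6\>)$. Equation \eqref{curves} becomes $3\<1\>=\<3\>+\<2\>+\<6\>$, which is confirmed by the orthogonal basis $(1,1,1)$, $(1,-1,0)$, $(1,1,-2)$ of $k^3$.
\end{Ex}

\begin{Rem}
Condition (2) of Definition \ref{admissible} cannot be omitted from Theorem \ref{main}. The node $F=s_0s_1$ has $\mu^q_F=\<-1\>$. With the admissible weights $(1,1)$, its local term is $2\<2\>-\<1\>=\<1\>$ in $\W(\mathbb{Q})$. With the weights $(1,3)$, which violate (2), the same expression would give $\<3\>$.
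\end{Rem}

\end{document}
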